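# Honest Inference Is as Hard as Empirical Risk Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how small an honest confidence set for the solution of a stochastic optimization problem can be. For every bounded loss, if some honest set built from $N$ observations contains only points of excess risk at most $r$, then *every* empirical risk minimizer built from $CN$ observations has generalization gap at most $C(r+1/N)$. The statement is local, the constants are universal, and nothing is assumed about curvature, entropy or the parameter space. One finite-sample construction matches the resulting lower bound for binary classification, for penalized objectives, and for arbitrary losses when near-minimizers must also be covered. Two applications follow. In stochastic convex optimization, honest inference requires a sample size linear in the dimension, although estimation is dimension-free. In Manski's model with Gaussian covariates, the optimal diameter is $(d/N)^{1/(1+2\gamma)}$ at each distribution with margin exponent $\gamma$, and an interval for a single coefficient can be no shorter.

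## 1 Introduction

Let $Z_1,\dots,Z_N$ be IID with law $P$, and let $m_\theta(z)$ be a loss indexed by a set $\Theta$. Define the set of solutions and the excess risk by
$$
\theta(P):=\operatorname*{argmin}_{\theta\in\Theta}Pm_\theta,\qquad \Delta_P(\theta):=Pm_\theta-\min_{\theta'\in\Theta}Pm_{\theta'} .
$$
A confidence set is *honest* at level $1-\alpha$ if
$$
\inf_P\ \inf_{\theta^*\in\theta(P)}\mathbb P_P(\theta^*\in\widehat{\mathrm{CI}})\ge1-\alpha .
$$
We measure its size by the radius $\mathrm{Rad}_P(\widehat{\mathrm{CI}}):=\sup_{\theta\in\widehat{\mathrm{CI}}}\Delta_P(\theta)$, and by its diameter when $\Theta$ carries a metric. Finite-sample coverage needs some tail restriction (Bahadur and Savage, 1956), and our standing assumption is
$$
|m_\theta(z)-m_{\theta'}(z)|\le1\quad\text{for all }\theta,\theta',z. \tag{A}
$$

**Motivation: Can the Empirical Process Be Avoided?** Takatsu and Kuchibhotla (2025) obtain honest sets by comparing each $\theta$ with a pilot estimator on held-out data. Their coverage does not depend on the complexity of $\Theta$, but their width does. It is bounded through the localized empirical process, which also controls an empirical risk minimizer (ERM). They compare this width with known estimation rates in examples, and do not give a general lower bound.

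In estimation, this empirical process can often be avoided.

1. **Large classes.** ERM can be polynomially suboptimal (Birgé and Massart, 1993).
2. **Convex optimization.** Stochastic gradient descent has dimension-free risk, while some ERMs do not (Shalev-Shwartz et al., 2010; Feldman, 2016).
3. **Classification.** Majority votes improve on the worst ERM by a logarithmic factor (Hanneke, 2016).

One might hope for a confidence set that inherits these improvements. We show that, without a restrictive model, none does.

**Summary of Methods and Contributions.** The lower bound uses two finite populations that share the observed sample and are otherwise independent. An honest set must contain the minimizer of each. The minimizer of one population is mostly out of sample for the other, so its excess risk there reveals how much it overfits. This gives the following results.

1. Every honest set pays for the worst ERM, with only a constant-factor change in sample size (Theorems 3 and 4).
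2. One complexity $\rho_n(P,\kappa)$ bounds the radius of a single procedure from above and that of all procedures from below (Theorems 2 and 5).
3. Honest inference and estimation have different sample complexities in convex optimization (Theorem 7).
4. In Manski's model, projecting the joint set is rate-optimal for one coefficient (Theorem 8).

The general lower bounds are local minimax statements, and the constants are large. For one fixed loss, with coverage of exact minimizers only, $\rho_n$ can overstate the difficulty (Remark 1). Section S.1 discusses earlier work.

**Organization.** Section 2 gives the construction and Section 3 the lower bounds. Section 4 contains applications and Section 5 open problems. Proofs are in the supplement.

**Notation.** Fix $\theta^*\in\theta(P)$, and put $f_\theta:=m_\theta-m_{\theta^*}$ and $\Delta:=\Delta_P$. The empirical measure of $n$ draws from $P$ is $P_n$, and $P_A$ is that of the observations indexed by $A$. Constants $c,C>0$ are universal unless stated otherwise and may change between lines. We assume that minima are attained, and that suprema and selections are measurable. This holds when $\Theta$ is finite, or compact metric with a continuous loss.

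## 2 Construction for Bounded Losses

For $\kappa\in[0,1)$, define
$$
W_n(\kappa):=\sup_{\theta\in\Theta}\{\kappa\Delta(\theta)-P_nf_\theta\}\ge0,\qquad \rho_n(P,\kappa):=\text{the }0.99\text{-quantile of }W_n(\kappa).
$$
Thus $\rho_n$ is the offset needed for the empirical risk to retain a fraction $\kappa$ of the population curvature. The variable $O_n:=W_n(0)$ is the optimism of the empirical minimum. The generalization gap of the worst ERM is
$$
G_n:=\sup_{\theta\in\theta(P_n)}(P-P_n)f_\theta=O_n+\sup_{\theta\in\theta(P_n)}\Delta(\theta).
$$

Given $\alpha\in(0,1)$, let $k=\lceil23\log(1/\alpha)\rceil$ and $n=\lfloor N/(2k)\rfloor$, and assume $n\ge1$. A *split* is a pair $(A,B)$ of disjoint ordered $n$-tuples of distinct indices. Let $\widehat\theta_A$ be an ERM on $A$. Define $\widehat L(\theta)$ as the smallest $x$ such that at least a quarter of all splits satisfy
$$
P_B(m_\theta-m_{\widehat\theta_A})-12/n\le x,
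$$
and set $\widehat{\mathrm{CI}}_{N,\alpha}:=\{\theta:\widehat L(\theta)\le0\}$. This is a finite-sample version of the data-splitting set of Takatsu and Kuchibhotla (2025). Using only $k$ disjoint splits gives the same guarantees.

**Theorem 1.** *For every $P$ and $\theta$, $\mathbb P(\widehat L(\theta)\le\Delta_P(\theta))\ge1-\alpha$. In particular, $\widehat{\mathrm{CI}}_{N,\alpha}$ is honest over all distributions.*

**Theorem 2.** *For every $P$ and $\kappa\in(0,1)$, with probability at least $1-\alpha$,*
$$
\widehat L(\theta)\ge\kappa\Delta(\theta)-\frac{18\rho_n(P,\kappa)}{\kappa}-\frac{60}{n}\qquad\text{for all }\theta\in\Theta .
$$
*On this event, $\mathrm{Rad}_P(\widehat{\mathrm{CI}}_{N,\alpha})\le18\rho_n(P,\kappa)/\kappa^2+60/(\kappa n)$.*

The usual curvature and modulus conditions are one way to bound $\rho_n$.

**Corollary 2.1.** *Suppose that $\Delta(\theta)\ge c_0\|\theta-\theta^*\|^{1+\gamma}$ and*
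$$
\mathbb E\sup_{\|\theta-\theta^*\|\le\delta}|(P_n-P)f_\theta|\le\phi_n(\delta),
$$
*where $\phi_n(\delta)/\delta^q$ is non-increasing for some $0\le q<1+\gamma$. If $\phi_n(R)\le c_0R^{1+\gamma}$, then $\rho_n(P,1/2)\le Cc_0R^{1+\gamma}$. Consequently, with probability at least $1-\alpha$,*
$$
\mathrm{Diam}(\widehat{\mathrm{CI}}_{N,\alpha})\le C\{R+(c_0n)^{-1/(1+\gamma)}\}.
$$
*Here $C$ depends only on $q$ and $\gamma$.*

## 3 Lower Bounds for General Stochastic Optimization

A procedure can be tailored to one distribution. For a Gaussian mean, goodness-of-fit testing gives squared radius $\sqrt d/N$ at a chosen point, instead of $d/N$ (Li, 1989; Baraud, 2004). A general lower bound must therefore look at nearby distributions.

**Definition 1.** An *$n$-neighborhood* of $P$ is any set $\mathcal Q$ of distributions that contains $P_n$ with probability at least $1-10^{-5}$.

We are free to discard atypical empirical measures from $\mathcal Q$. Those that remain resemble $P$ at the level of sampling noise.

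**Definition 2.** A confidence set is *$r$-accurate on $\mathcal Q$* if, when the data are drawn from any $Q\in\mathcal Q$:

- it covers each point of $\theta(Q)$ with probability at least $3/4$;
- it has $\mathrm{Rad}_Q\le r$ with probability at least $3/4$.

A random function $L$ on $\Theta$ is a *$(\kappa,r)$-accurate gap bound on $\mathcal Q$* if, under any $Q\in\mathcal Q$:

- for each $\theta$, $L(\theta)\le\Delta_Q(\theta)$ with probability at least $3/4$;
- $L(\theta)\ge\kappa\Delta_Q(\theta)-r$ for all $\theta$ simultaneously, with probability at least $3/4$.

The sublevel sets $\{L\le\delta\}$ of a gap bound cover the $\delta$-minimizers. Competing procedures may be randomized and may depend on $P$, $\mathcal Q$ and $r$. Throughout this section they use $N$ observations, and $n\ge C_0N$ with $C_0=4\cdot10^5$.

### 3.1 Every Honest Set Pays for the Worst ERM

**Theorem 3.** *Let the loss satisfy* (A), *and let $P$ be any distribution. If some confidence set is $r$-accurate on an $n$-neighborhood of $P$, then*
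$$
\mathbb P\{G_n\le C(r+1/n)\}\ge0.998 .
$$

The conclusion concerns all ERMs, however unfavorably ties are broken. It has no analogue for estimation, as the examples in Section 1 show. There is also a version for diameters.

**Theorem 4.** *Let $\|\cdot\|$ be a pseudo-metric, $\Theta_0\subseteq\Theta$, and $\mathcal Q$ an $n$-neighborhood of $P$. Suppose every $Q\in\mathcal Q$ satisfies $\theta(Q)\subseteq\Theta_0$ and*
$$
|(Q-P)(m_u-m_v)|\le\omega\quad\text{for all }u,v\in\Theta_0\text{ with }\|u-v\|\le D .
$$
*If some confidence set has coverage at least $3/4$, and diameter at most $D$ with probability at least $3/4$, at every $Q\in\mathcal Q$, then $\mathbb P\{G_n\le C(\omega+1/n)\}\ge0.998$.*

This is a converse to Corollary 2.1. Suppose that the bound there is attained, so that $G_n\gtrsim c_0R^{1+\gamma}\gg1/n$ with probability above $0.002$. Suppose also that the local process is equicontinuous, with $\omega\lesssim c_0R^{1+\gamma}(D/R)^{q'}$ for some $q'>0$. Then every honest procedure has $D\gtrsim R$.

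### 3.2 Matching the Upper Bound

Call a loss *reflective* if there is a map $z\mapsto\bar z$ such that $m_\theta(z)+m_\theta(\bar z)$ does not depend on $\theta$. Examples are binary classification (flip the label), discrete argmin inference on $[0,1]^d$, and linear stochastic programs with a symmetric set of cost vectors.

**Theorem 5.** *Let the loss satisfy* (A), *let $P$ be any distribution, and let $\kappa\in(0,1)$.*

1. *(Near-minimizers.) If a $(\kappa,r)$-accurate gap bound exists on an $n$-neighborhood of $P$, then $\rho_n(P,0.99\kappa)\le C(r/\kappa+1/n)$.*
2. *(Penalized objectives.) If an $r$-accurate set for the loss $m_\theta-\kappa\Delta(\theta)$ exists on an $n$-neighborhood of $P$, then $\rho_n(P,\kappa)\le C(r+1/n)$.*
3. *(Reflective losses.) Let $P^\flat$ be the law of $Z$ reflected with probability $1/4$. If an $r$-accurate set exists on an $n$-neighborhood of $P^\flat$, then $\rho_{\lfloor2n/3\rfloor}(P,1/10)\le C(r+1/n)$.*

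In parts 2 and 3 the comparison problem has the same solution as the original, and its excess risk is multiplied by $1-\kappa$ and by $1/2$, respectively. Part 2 applies to any method that accepts a deterministic penalty. Together with Theorem 2, the result says that the accuracy any competitor achieves near $P$ is achieved at $P$ by the construction of Section 2, up to constants in the radius and the sample size.

Taking $\mathcal Q$ to be all distributions gives minimax rates. Put $\bar\rho_n(\kappa):=\sup_P\rho_n(P,\kappa)$.

**Corollary 5.1.** *Let $N\ge64$, and let $r_N^*$ be the infimum of the $r$ for which a $(\kappa,r)$-accurate gap bound exists over all distributions. For every loss satisfying* (A),
$$
c\,\kappa\,\bar\rho_{C_0N}(0.99\kappa)-\frac1N\ \le\ r_N^*\ \le\ C\left\{\frac{\bar\rho_{\lfloor N/64\rfloor}(\kappa)}{\kappa}+\frac1N\right\}.
$$
*For a reflective loss, the minimax radius of confidence sets lies between $c\,\bar\rho_{\lfloor2C_0N/3\rfloor}(1/10)-1/N$ and $C\{\bar\rho_{\lfloor N/64\rfloor}(1/10)+1/N\}$.*

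**Remark 1.** Some hypothesis like those in Theorem 5 is needed. Let $P$ be uniform on $2n$ points, and let $\Theta$ consist of $0$ and all subsets $A$ of size $n$. Put $m_0=0$ and $m_A=\kappa/4+(1-\kappa/4)\mathbf 1_A$. The set $\{0\}$ is honest with radius zero. Yet some $A$ misses the sample, so $\rho_n(P,\kappa)\ge\kappa/4$.

### 3.3 Bounds at a Single Distribution

The neighborhood can be removed at the cost of squaring the sample size, or by requiring honesty under heterogeneity.

**Proposition 6.** *Let $\widehat{\mathrm{CI}}$ use $N$ observations, and fix any rule for selecting an ERM.*

1. *Suppose $\widehat{\mathrm{CI}}$ is honest at level $1-\alpha$ over all distributions. For every $n$, data from $P$ can be coupled with $P_n$ so that $\widehat{\mathrm{CI}}$ contains the ERM of $P_n$ with probability at least $1-\alpha-N^2/(2n)$.*
2. *Suppose $\widehat{\mathrm{CI}}$ covers each minimizer of the average risk with probability at least $1-\alpha$, for all independent, non-identically distributed data. Then under every $P$ and in every pseudo-metric, its diameter is at least the distance from the ERM to $\theta^*$, with probability at least $1-2\alpha$.*

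## 4 Statistical Applications

The validity of $\widehat{\mathrm{CI}}_{N,\alpha}$ in each example follows from Theorem 1, so only width needs analysis.

### 4.1 Stochastic Convex Optimization

Let $\Theta$ be the Euclidean unit ball of $\mathbb R^d$. Each observation is a convex, 1-Lipschitz function on $\mathbb R^d$. Let $R_N^*$ be the infimum of the $r$ for which an $r$-accurate set exists over all such distributions.

**Theorem 7.** *For all $d\ge1$ and all $N$ above a universal constant,*
$$
c\left\{\min\Big(\frac dN,1\Big)+\frac1{\sqrt N}\right\}\le R_N^*\le C\left\{\frac{d\log N}{N}+\frac1{\sqrt N}\right\}.
$$

Stochastic gradient descent has excess risk $O(N^{-1/2})$ in every dimension. When $d\ge N$, every honest set nevertheless contains points of constant excess risk under some distribution. Dimension-free coverage and a dimension-free pilot estimator therefore cannot be combined into a dimension-free radius.

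### 4.2 Realizable Classification

Consider the zero-one loss, and the distributions under which some classifier makes no errors. This model contains the empirical measures of its members, so Theorem 3 applies within it. The set of classifiers that fit the sample has coverage one, and its radius is $G_N$. It is therefore minimax optimal, up to constants and an additive $1/N$.

For some classes of VC dimension $d$, the worst ERM has error of order $(d/N)\log(N/d)$ (Auer and Ortner, 2007). The optimal learner has error of order $d/N$ (Hanneke, 2016). Honest inference must pay the logarithm.

### 4.3 Manski's Discrete Choice Model

Let $\Theta=\mathbb S^{d-1}$, $Y\in\{-1,1\}$ and $m_\theta(x,y)=\mathbf 1\{y\ne\operatorname{sgn}(x^\top\theta)\}$. We evaluate width at distributions satisfying the following condition.

**(B)** $X\sim\mathcal N(0,I_d)$ and $\mathbb E[Y\mid X]=g(X^\top\theta^*)$, where for some $\gamma>0$ and $L_0\ge1$,
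$$
L_0^{-1}\min(|s|,1)^\gamma\le g(s)\operatorname{sgn}(s)\le L_0|s|^\gamma\quad\text{for all }s .
$$

Probit and logit models have $\gamma=1$.

**Theorem 8.** *Assume* (B) *and $3\le d\le N$, and fix $\varepsilon>0$. There are $c,C>0$, depending only on $\gamma,L_0,\alpha,\varepsilon$, such that the following hold.*

1. *With probability at least $1-\alpha$, $\mathrm{Diam}(\widehat{\mathrm{CI}}_{N,\alpha})\le C(d/N)^{1/(1+2\gamma)}$.*
2. *Let $\ell$ be a unit vector with $|\ell^\top\theta^*|\le1/2$. Let $I$ be an interval for $\ell^\top\theta(\cdot)$ that is honest at level $1-\alpha$ over all laws of $Y$ given $X\sim\mathcal N(0,I_d)$. Then, at $P$ itself,*
$$
\mathbb P_P\big\{\operatorname{length}(I)\ge c\,(d/N)^{1/(1+2\gamma)}\big\}\ge1-2\alpha-\varepsilon .
$$

For Gaussian covariates, part 1 removes the logarithm from the bound of Takatsu and Kuchibhotla (2025). Part 2 needs no neighborhood, so tailoring a procedure to $P$ gains nothing here, unlike for the Gaussian mean. It also shows that one coefficient is as hard as all $d$. At a probit model, an interval that stays valid under misspecification has length of order at least $(d/N)^{1/3}$.

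## 5 Concluding Remarks

The empirical process in the width of held-out confidence sets reflects a real limit on honest inference. The following questions remain open.

- **Exact minimizers of a fixed loss.** For non-reflective losses, the optimal radius lies between the bounds given by $G_n$ and $\rho_n$. Comparators that depend on $\theta$ may close this gap.
- **Well-specified submodels.** Our neighborhoods consist of discrete laws, and the alternatives in Theorem 8 are misspecified. Smaller models may permit smaller sets.
- **Unbounded losses.** It would be useful to replace (A) by the Lindeberg conditions of Takatsu and Kuchibhotla (2025).

---

# Supplement

## S.1 Review of History

- Risk inversion with sample splitting goes back at least to Robins and van der Vaart (2006). Takatsu and Kuchibhotla (2025) developed it for general stochastic optimization. Combining batches follows Kuchibhotla et al. (2024) and Gasparin and Ramdas (2024).
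- Local Rademacher complexities give data-dependent upper bounds on near-minimizer sets (Bartlett et al., 2005; Koltchinskii, 2006). Shifted processes such as $W_n(\kappa)$ appear in Liang et al. (2015) and Zhivotovskiy and Hanneke (2018). Section 2 belongs to this tradition. Our main contribution is the converse.
- Low (1997) and Cai and Low (2004) give general lower bounds for honest intervals for linear functionals. Yang and Yuan (2026) study local minimax estimation in linear stochastic optimization.
- The closest lower bound we know is that of Gollakota et al. (2023), who relate testable learning of binary classes to Rademacher complexity. Their birthday argument loses a square in the sample size, and Proposition 6(1) uses the same idea. Theorem 3 loses only a constant, is local, and covers all bounded losses. Its coupling is a form of the classical ghost sample.
- Theorem 7 uses the construction of Feldman (2016) and the Bregman decomposition of Carmon et al. (2024), both developed for ERM.
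- Theorem 8 uses the $\chi^2$ method (Ingster and Suslina, 2003). Cancelling low-order Hermite coefficients along a hidden direction follows Diakonikolas et al. (2017). Mukherjee et al. (2021) study estimation rates in Manski's model.

## S.2 Proofs from Section 2

**Lemma S1.** *Let $\xi$ be a sum of independent centered variables, each bounded in absolute value by $b$, and let $\sigma^2=\operatorname{Var}\xi$.*

*(a) $\mathbb P(\xi\le6b)\ge2/5$.*

*(b) If $\mathbb P(\xi\ge-t)>4/5$ for some $t\ge0$, then $\sigma\le2t+6b$.*

*The same statements hold for $-\xi$.*

*Proof.* If $\sigma<6b$, then (b) is trivial and (a) follows from Cantelli's inequality. Otherwise, the Berry–Esseen theorem with constant $0.56$ (Shevtsova, 2010) bounds the Kolmogorov distance between $\xi/\sigma$ and $\mathcal N(0,1)$ by $0.56b/\sigma<0.094$. Hence $\mathbb P(\xi\le0)>2/5$, which gives (a). Also $\mathbb P(\xi\le-\sigma/2)>1/5$, which forces $\sigma\le2t$ in (b). ∎

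We use Hoeffding's (1963) inequality for U-statistics. If $U$ is the average over all splits of a $[0,1]$-valued function of the data in the split, then
$$
\mathbb P\{\pm(U-\mathbb EU)\ge0.15\}\le\exp\{-2\lfloor N/(2n)\rfloor(0.15)^2\}\le e^{-0.045k}\le\alpha . \tag{E.1}
$$

**Proof of Theorem 1.** Given the data in $A$, the statistic $P_B(m_\theta-m_{\widehat\theta_A})$ has mean $\Delta(\theta)-\Delta(\widehat\theta_A)\le\Delta(\theta)$. Lemma S1(a) with $b=2/n$ shows that it is at most $\Delta(\theta)+12/n$ with probability at least $2/5$. By (E.1), at least a quarter of the splits have this property, except with probability $\alpha$. In that case $\widehat L(\theta)\le\Delta(\theta)$. ∎

**Proof of Theorem 2.** Write $\rho=\rho_n(P,\kappa)$. For each fixed $\theta$, we have $(P_n-P)f_\theta\ge-\Delta(\theta)-\rho$ with probability at least $0.99$. By Lemma S1(b),
$$
\operatorname{sd}(P_nf_\theta)\le2\{\Delta(\theta)+\rho\}+12/n. \tag{E.2}
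$$
Call a split *good* if $W_n(\kappa)\le\rho$ on both $A$ and $B$, and $P_Bf_{\widehat\theta_A}\le17\rho/\kappa+48/n$.

If $W_n(\kappa)\le\rho$ on $A$, then $\Delta(\widehat\theta_A)\le\rho/\kappa$, because $P_Af_{\widehat\theta_A}\le0$. By (E.2) and Chebyshev's inequality at four standard deviations, the last condition then fails with conditional probability at most $1/16$. So a split is good with probability at least $1-0.02-1/16>0.9$.

By (E.1), fewer than a quarter of the splits are bad, except with probability $\alpha$. On a good split, for all $\theta$,
$$
P_B(m_\theta-m_{\widehat\theta_A})\ge\kappa\Delta(\theta)-18\rho/\kappa-48/n .
$$
Any quarter of the splits contains a good one, which proves the claim. ∎

**Proof of Corollary 2.1.** Fix $a\ge1$, and consider the shell $2^jaR<\|\theta-\theta^*\|\le2^{j+1}aR$ for $j\ge0$. By Markov's inequality, the probability that $(P-P_n)f_\theta>\Delta(\theta)/2$ somewhere in this shell is at most $2^{q+1}(2^ja)^{q-1-\gamma}$. Choose $a$ so that these bounds sum to at most $0.005$.

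On the ball of radius $aR$, we have $(P-P_n)f_\theta\le200a^qc_0R^{1+\gamma}$ with probability at least $0.995$. This bounds $\rho_n(P,1/2)$. The diameter bound follows from Theorem 2 and the growth condition. ∎

## S.3 Proofs from Section 3

### S.3.1 Amplification and Coupling

**Amplification.** Run the competing procedure on $K=900$ disjoint batches of size $N$. Keep the points that lie in more than two thirds of the resulting sets. For a gap bound, take the pointwise median.

An event of probability at least $3/4$ occurs in more than two thirds of the batches, except with probability $\eta:=e^{-K/72}<4\cdot10^{-6}$. Any three collections, each containing more than two thirds of the batches, have a common member. Hence each coverage, radius, diameter or gap guarantee now fails with probability at most $\eta$. From here on we use this amplified procedure, which needs $KN$ observations.

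**Two populations.** Take the following independent objects:

- $T'=(Z_1',\dots,Z_n')$ and $Z_1'',\dots,Z_n''$, all IID from $P$;
- $I_1,I_2,\dots$, IID uniform on $\{1,\dots,n\}$;
- $M\sim\mathrm{Poisson}(2KN)$.

Put $J=\{I_1,\dots,I_M\}$. Define $T=(Z_1,\dots,Z_n)$ by $Z_i=Z_i'$ for $i\in J$ and $Z_i=Z_i''$ otherwise. Let $Q,Q'$ be the empirical measures of $T,T'$, and let
$$
S=(Z_{I_j})_{j\le KN},\qquad S'=(Z'_{I_j})_{j\le KN}.
$$
The construction has three properties.

1. The pair $(T,T')$ is exchangeable. Each of $T,T'$ is an IID sample from $P$ that is independent of $(I_j)$. So $S$ is IID from $Q$ given $T$, and $S'$ is IID from $Q'$ given $T'$.
2. We have $S=S'$ unless $M<KN$, which has probability at most $(2/e)^{KN}\le\eta$. We use the same auxiliary randomness on both samples, so the procedure then returns the same output.
3. The indicators $\mathbf 1\{i\in J\}$ are IID Bernoulli with mean $p=1-e^{-2KN/n}\le1/202$.

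Write $O=-\min_\theta Qf_\theta\ge0$, and define $O'$ in the same way from $Q'$. Let $\theta'$ be any function of $T'$. By property 3, the $Z_i$ are independent given $T'$, and
$$
\Delta_Q(\theta')=O+Qf_{\theta'}=O+(1-p)\Delta(\theta')+p\,Q'f_{\theta'}+\xi . \tag{E.3}
$$
Given $T'$, the term $\xi$ is a sum of independent centered variables bounded by $2/n$. Put $\epsilon:=10^{-4}$.

**Lemma S2.** *Let $\theta'\in\theta(Q')$ be a function of $T'$, and suppose $\mathbb P\{\Delta_Q(\theta')>r\}\le\epsilon$. Then $O'+\Delta(\theta')\le C(r+1/n)$ with probability at least $0.998$.*

*Proof.* Here $Q'f_{\theta'}=-O'$. Let $\mathcal E$ be the set of $T'$ for which $\mathbb P\{\Delta_Q(\theta')>r\mid T'\}<1/5$. By Markov's inequality, $\mathbb P(T'\notin\mathcal E)\le5\epsilon$.

Fix $T'\in\mathcal E$. By (E.3) and $O\ge0$, with conditional probability above $4/5$,
$$
\xi\le r+pO'-(1-p)\Delta(\theta').
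$$
By Lemma S1(a), $\xi\ge-12/n$ with conditional probability at least $2/5$. These two events intersect. Using also Lemma S1(b), we obtain
$$
(1-p)\Delta(\theta')\le r+pO'+\frac{12}n,\qquad \operatorname{sd}(\xi\mid T')\le2(r+pO')+\frac{12}n . \tag{E.4}
$$

Now consider the event that $T'\in\mathcal E$, $\Delta_Q(\theta')\le r$ and $\xi\ge-50\operatorname{sd}(\xi\mid T')$. It fails with probability at most $6\epsilon+1/2500=0.001$. On it, (E.3) and (E.4) give
$$
O\le101(r+pO')+600/n .
$$
By exchangeability, the same inequality with $O$ and $O'$ interchanged also fails with probability at most $0.001$. Since $101p\le1/2$, the two inequalities together give
$$
\max(O,O')\le202r+1200/n .
$$
The first part of (E.4) now bounds $\Delta(\theta')$. ∎

### S.3.2 Proofs of Theorems 3 and 4

Choose $\theta'\in\theta(Q')$ with $\Delta(\theta')\ge\sup_{\theta\in\theta(Q')}\Delta(\theta)-1/n$. Then $G_n$, computed from $T'$, is at most $O'+\Delta(\theta')+1/n$. It remains to check the hypothesis of Lemma S2.

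For Theorem 3, the following hold together, except with probability $2\cdot10^{-5}+3\eta<\epsilon$:
$$
Q,Q'\in\mathcal Q,\qquad S=S',\qquad \theta'\in\widehat{\mathrm{CI}}(S'),\qquad \mathrm{Rad}_Q(\widehat{\mathrm{CI}}(S))\le r .
$$
They imply $\Delta_Q(\theta')\le r$.

For Theorem 4, also select $\vartheta\in\theta(Q)$ as a function of $T$. Except with probability $2\cdot10^{-5}+4\eta<\epsilon$, we have $Q,Q'\in\mathcal Q$, and both $\vartheta$ and $\theta'$ lie in one set of diameter at most $D$. Since $\theta'$ minimizes the risk under $Q'$,
$$
\Delta_Q(\theta')=Q(m_{\theta'}-m_\vartheta)\le(Q-Q')(m_{\theta'}-m_\vartheta)\le2\omega .
$$
Apply Lemma S2 with $r=2\omega$. ∎

### S.3.3 Proof of Theorem 5

*Part 1.* The set $\{L\le0\}$ is $(r/\kappa)$-accurate. By Theorem 3, $O'\le C(r/\kappa+1/n)$ with probability at least $0.998$.

Choose $\theta'$ to maximize $\kappa(1-p)\Delta(\theta)-Q'f_\theta$ to within $1/n$. As in S.3.2, except with probability $\epsilon$,
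$$
\kappa\Delta_Q(\theta')-r\le L(\theta')\le\Delta_{Q'}(\theta')=Q'f_{\theta'}+O'.
$$
Outside a set of $T'$ of probability $5\epsilon$, this has conditional probability above $4/5$. It then holds for some outcome with $\xi\ge-12/n$. Substituting (E.3), and using $O\ge0$ and $Q'f_{\theta'}\ge-O'$, gives
$$
\kappa(1-p)\Delta(\theta')-Q'f_{\theta'}\le r+2O'+12/n .
$$
Thus $W_n(\kappa(1-p))\le C(r/\kappa+1/n)$ with probability at least $0.99$. Finally, $W_n$ is non-decreasing in its argument and $1-p\ge0.99$.

*Part 2.* The loss $\{m_\theta-\kappa\Delta(\theta)\}/2$ satisfies (A), and $\theta^*$ minimizes its risk under $P$. Its optimism is $W_n(\kappa)/2$. Apply Theorem 3.

*Part 3.* Reflection changes the sign of $f_\theta$, so $\theta^*\in\theta(P^\flat)$. The optimism under $P^\flat$ is
$$
O^\flat=\sup_\theta\Big\{-\fr1n\sum_{i=1}^n\sigma_if_\theta(Z_i)\Big\},
$$
where the $Z_i$ are IID from $P$ and the independent signs $\sigma_i$ equal $-1$ with probability $1/4$. Theorem 3 gives $O^\flat\le t:=C(r+1/n)$ with probability at least $0.998$.

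The number $n_-$ of negative signs lies in $[n/5,n/3]$ with probability at least $0.999$. Condition on such signs. Let $A$ be the first $n'=\lfloor2n/3\rfloor$ indices with a positive sign, and let $W$ be $W_{n'}(1/10)$ computed on $A$. Choose $\theta'$ from the data in $A$ to attain $W$ within $1/n$.

Given the data in $A$, the sum $-\sum_{i\notin A}\sigma_if_{\theta'}(Z_i)$ has mean
$$
(2n_--n+n')\Delta(\theta')\ge n'\Delta(\theta')/10-1 .
$$
By Lemma S1(a), $nO^\flat\ge n'W-14$ with conditional probability at least $2/5$. Therefore
$$
\mathbb P\{n'W_{n'}(1/10)>nt+14\}\le\frac52\cdot\frac{0.002}{0.999}<0.01 .\qquad∎
$$

Corollary 5.1 follows from Theorem 5, and from Theorems 1 and 2 with $\alpha=1/4$, for which $k=32$.

### S.3.4 Proof of Proposition 6

For part 1, draw $N$ observations with replacement from the $n$ points defining $P_n$. Honesty at $P_n$ gives coverage of its ERM. The sampled indices are distinct except with probability $N^2/(2n)$, and in that case the observations form an IID sample from $P$.

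For part 2, apply honesty to the point masses $\delta_{z_1},\dots,\delta_{z_N}$. The set contains the ERM of any fixed sample with probability at least $1-\alpha$. Under $P$, it also contains $\theta^*$ with that probability. ∎

## S.4 Proofs from Statistical Applications

### S.4.1 Proof of Theorem 7

Dividing the loss by 2 gives (A) and changes only constants.

*Upper bound.* By the interchange of subdifferentiation and expectation (Rockafellar and Wets, 1982), there are subgradients $\zeta(z)$ at $\theta^*$ with $\|\zeta\|\le1$ and $\langle P\zeta,\theta-\theta^*\rangle\ge0$ on $\Theta$. The function $D_\theta=f_\theta-\langle\zeta,\theta-\theta^*\rangle$ takes values in $[0,4]$ and is 2-Lipschitz in $\theta$. Moreover,
$$
\Delta(\theta)/2-P_nf_\theta\le(PD_\theta/2-P_nD_\theta)+2\|(P_n-P)\zeta\| .
$$
We have $\mathbb E\|(P_n-P)\zeta\|^2\le1/n$. The inequality $e^{-y}\le1-y/2$ on $[0,1]$ gives $Pe^{-D_\theta/4}\le e^{-PD_\theta/8}$. Hence
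$$
\mathbb P(PD_\theta/2-P_nD_\theta>x)\le e^{-nx/4}.
$$
A union bound over a $(1/n)$-net of size $(3n)^d$ yields $\rho_n(P,1/2)\le C\{d\log(3n)/n+n^{-1/2}\}$. Apply Theorem 2.

*Lower bound.* Suppose an $r$-accurate set exists, and let $n=C_0N$. Take $m_\theta(z)=z\theta_1$, with $z$ a uniform sign and $\theta^*=0$. Then $O_n\ge c/\sqrt n$ with probability at least $1/2$. Theorem 3 gives $r\ge c/\sqrt N$ for large $N$.

Next choose $V\subset\mathbb S^{d-1}$ with $|V|\ge e^{d/8}$ and pairwise inner products at most $1/2$. A maximal such set has this size, by the standard bound on spherical caps. Let $Z\subseteq V$ include each point independently with probability $q=\min\{1/2,d/(32n)\}$, and put
$$
m_\theta(Z)=\max\Big\{\tfrac12,\ \max_{v\in Z}\langle v,\theta\rangle\Big\}.
$$
Each $v\in V$ has $\Delta(v)=q/2$, and it is an ERM if it lies in no $Z_i$. No such $v$ exists with probability at most $\exp(-|V|e^{-2qn})\le e^{-1}$. Theorem 3 gives $q/2\le C(r+1/n)$, and $1/n\le Cr$ by the previous paragraph. ∎

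### S.4.2 Proof of Theorem 8

Constants here may depend on $\gamma,L_0,\alpha,\varepsilon$. Polar coordinates in the plane of $\theta$ and $\theta^*$, together with (B), give
$$
\Delta(\theta)\asymp\|\theta-\theta^*\|^{1+\gamma},\qquad P(m_\theta-m_{\theta'})^2=\angle(\theta,\theta')/\pi\le\|\theta-\theta'\|/2 . \tag{E.5}
$$

**Part 1.** Let $x=d/n$. The claim is trivial if $x>1$, so assume $x\le1$. We show that
$$
\mathbb E\sup_{\|\theta-\theta^*\|\le\delta}|(P_n-P)f_\theta|\le C\{\sqrt{x\delta}+x\log^2(e/x)\}. \tag{E.6}
$$
It suffices to treat $x\le\delta\le2$. The cap of radius $\delta$ has $\delta2^{-j}$-nets of size at most $(3\cdot2^j)^d$. Chain through these nets up to level $j_0=\lceil\log_2(\delta/x)\rceil$. By (E.5) and Bernstein's maximal inequality, level $j$ contributes at most $C\{(xj\delta2^{-j})^{1/2}+xj\}$. These contributions sum to at most the right side of (E.6).

The remaining increments are differences of halfspace losses with second moment at most $x$. Their class has envelope 1 and uniform $L_2$ entropy at most $Cd\log(e/u)$ at scale $u$. For such a class, Theorem 2.1 of van der Vaart and Wellner (2011) bounds the expected supremum by $Cx\log(e/x)$. This proves (E.6).

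Since $x\log^2(e/x)\le Cx^{(1+\gamma)/(1+2\gamma)}$, Corollary 2.1 applies with $q=1/2$ and $R=Cx^{1/(1+2\gamma)}$.

**Part 2.** We add an oscillating perturbation along a hidden direction. It moves the minimizer but is not detectable.

*Construction.* Let $e$ be the unit vector along the component of $\ell$ orthogonal to $\theta^*$. For a unit vector $v\perp\theta^*,e$ and a small $r>0$, put
$$
s=X^\top\theta^*,\quad t=X^\top v,\quad y=s/r+X^\top e,\quad u=y+t,\quad \theta_v=\frac{\theta^*+r(e+v)}{\sqrt{1+2r^2}} .
$$
Then $u=wX^\top\theta_v$, where $w=\sqrt{1+2r^2}/r$.

For a large constant $\lambda$, let $\psi(u)=e^{-u^2/2}\sin(\lambda u)$. Integrating over $t$ gives
$$
\psi_0(y):=\mathbb E_t\psi(y+t)=2^{-1/2}e^{-(\lambda^2+y^2)/4}\sin(\lambda y/2),\qquad \mathbb E_t[t\psi(y+t)]=\psi_0'(y).
$$
Fix $s_0>0$ with $L_0s_0^\gamma\le1/2$, and define
$$
h_v=\mathbf 1\{|s|\le s_0\}\Big\{\psi(u)-\psi_0(y)-\sqrt{\pi/2}\,\operatorname{sgn}(t)\,\psi_0'(y)\Big\}.
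$$
Given $(s,X^\top e)$, the function $h_v$ is orthogonal to $1$ and to $t$. The variables $u$ and $y$ are Gaussian with standard deviation at least $1/r$. Hence, with $C$ independent of $\lambda$,
$$
|h_v|\le C,\qquad \mathbb Eh_v^2\le Cr,\qquad \mathbb E|h_v-\psi(u)|\le Cr\lambda e^{-\lambda^2/4}+3e^{-s_0^2/(16r^2)} . \tag{E.7}
$$
The last term comes from $|s|>s_0$, which forces $|u|$ or $|X^\top e+t|$ to exceed $s_0/(2r)$. For small $r$, the last bound in (E.7) is at most $Cr/\lambda^2$.

Let $Q_v$ have the same covariate law as $P$, and $\mathbb E[Y\mid X]=g(s)+ah_v$ with $a=a_0r^\gamma$. This defines a probability law for small $r$. We choose $\lambda$ first, then $a_0$, and then take $r$ small.

*Location of the minimizer.* Minimizing the risk under $Q$ means maximizing $\mathsf S_Q(\theta):=\mathbb E_Q[Y\operatorname{sgn}(X^\top\theta)]$. By (E.7),
$$
\mathsf S_{Q_v}(\theta)=\mathsf S_P(\theta)+\frac aw\int\sin(\lambda u)F_\theta(u)\,du+O(ar/\lambda^2),
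$$
where $F_\theta(u)=e^{-u^2/2}\,\Phi'(u/w)\,\mathbb E[\operatorname{sgn}(X^\top\theta)\mid u]$. Let $\varphi$ be the angle between $\theta$ and $\theta_v$. There are three cases.

- If $\varphi=0$, the conditional expectation is $\operatorname{sgn}(u)$. Integration by parts shows that the integral is $2\Phi'(0)/\lambda+O(\lambda^{-2})$.
- If $r/10\le\varphi\le\pi-r/10$, the conditional expectation is $2\Phi(u\cot\varphi/w)-1$, and $|\cot\varphi|/w\le10$. So $\|F_\theta''\|_1\le C$, and two integrations by parts bound the integral by $C/\lambda^2$.
- If $\varphi>\pi-r/10$, then $\mathsf S_{Q_v}(\theta)<0<\mathsf S_{Q_v}(\theta_v)$ for small $r$. This is because $\mathsf S_P$ is odd and $\mathsf S_P(\theta^*)\ge c$.

By (E.5), $\mathsf S_P(\theta_v)\ge\mathsf S_P(\theta)-C_1r^{1+\gamma}$ for every $\theta$. In the second case, therefore,
$$
\mathsf S_{Q_v}(\theta_v)-\mathsf S_{Q_v}(\theta)\ge r^{1+\gamma}\Big\{a_0\Big(\frac1{2\lambda}-\frac C{\lambda^2}\Big)-C_1\Big\}.
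$$
This is positive for large $\lambda$ and $a_0=8\lambda C_1$. Thus every $\theta\in\theta(Q_v)$ is within $r/10$ of $\theta_v$. Since $\ell^\top e\ge\sqrt3/2$ and $\ell^\top v=0$, for small $r$ we obtain
$$
\ell^\top\theta\ge\ell^\top\theta^*+r/2 . \tag{E.8}
$$

*Indistinguishability.* Let $v,v'$ be independent and uniform on the unit sphere of $\{\theta^*,e\}^\perp$, and put $\tau=v^\top v'$. Then
$$
\int\frac{dQ_v\,dQ_{v'}}{dP}=1+a^2\,\mathbb E\frac{h_vh_{v'}}{1-g(s)^2}.
$$
Given $(s,X^\top e)$, the factors $h_v$ and $h_{v'}$ are the same function of two standard normal variables with correlation $\tau$. Its Hermite coefficients of degrees zero and one vanish. By Mehler's formula and (E.7), the display is at most $1+Ca^2r\tau^2$.

The even moments of $\tau$ are bounded by those of $\mathcal N(0,1/(d-2))$. So the mixture $\bar Q=\mathbb E_vQ_v^{\otimes N}$ satisfies
$$
1+\chi^2(\bar Q\,\|\,P^{\otimes N})\le\mathbb Ee^{CNa^2r\tau^2}\le\Big(1-\frac{2CNa^2r}{d-2}\Big)^{-1/2}.
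$$
Take $r=c(d/N)^{1/(1+2\gamma)}$, so that $Na^2r=a_0^2c^{1+2\gamma}d$. For small $c$, the total variation distance between $\bar Q$ and $P^{\otimes N}$ is at most $\varepsilon$.

By honesty and (E.8), $I$ meets $[\ell^\top\theta^*+r/2,\infty)$ with $\bar Q$-probability at least $1-\alpha$. It therefore does so with $P$-probability at least $1-\alpha-\varepsilon$. It also contains $\ell^\top\theta^*$ with $P$-probability at least $1-\alpha$. On the intersection of these events, its length is at least $r/2$. ∎
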